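# Three-loop stiffness amplitudes and the specific-heat ratio to order ε³ in O(N)-symmetric φ⁴ theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend two sets of analytic results for O(N)-symmetric φ⁴ theory from two loops to three, for all N. In 4−ε dimensions we obtain the ε³ term of the universal specific-heat ratio A⁺/A⁻. In three dimensions we obtain the amplitude functions of the stiffness and of the transverse susceptibility. Their strong-coupling limits follow from variational perturbation theory. A spurious two-loop pole in N disappears, as Kleinert and Van den Bossche had conjectured.

## I. Introduction

Universal amplitude ratios compare the two sides of a phase transition. At the λ-point of helium, the best measured ones involve the specific heat and the superfluid density, which is proportional to the stiffness Υ. Field theory approaches them either by expanding in ε=4−D or by working at D=3. In both cases the Goldstone modes make the ordered phase the difficult part.

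### A. Perturbative calculation of amplitude ratios

At D=3, Burnett, Strösser and Dohm [1] found the two-loop amplitude functions for general N. Strösser, Larin and Dohm [2] added the third loop for the order parameter and the specific heat, using the methods of Rajantie [3]. Kleinert and Van den Bossche [4] added the susceptibilities and resummed these series variationally. They left two problems open. The stiffness remained at two loops, where its direct resummation has a pole at N≈1.349, and the ε-expansion of the ratios was postponed.

The D=3 free energy has since reached four loops [5], but this gives neither the stiffness nor the coefficients in ε. A conference note [6] estimates the stiffness ratio of helium. We could not consult it, and it may rest on a three-loop value for N=2. We know of no published three-loop stiffness for general N.

In 4−ε dimensions, A⁺/A⁻ has to our knowledge stood at order ε² since Bervillier's work [7,8], although the three-loop integrals [9] and effective potentials [10] are available.

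Our main results are Eqs. (3)–(6) for the stiffness and Eq. (14) for A⁺/A⁻. They are exact perturbative coefficients. The numerical estimates drawn from them are less precise than Monte Carlo [11] or functional renormalization [12] results.

Section II fixes the conventions and Section III gives the results. The derivations and checks are in the Appendices.

## II. Model and conventions

As in [1,2,4],

$$\mathcal H=\int d^Dx\,\big[\tfrac12(\nabla\phi_B)^2+\tfrac12r_0\phi_B^2+u_B(\phi_B^2)^2\big].$$

The reduced bare coupling is $\bar u=A_Du_B\mu^{-\epsilon}=uZ_u/Z_\phi^2$, where $A_D=\Gamma(3-D/2)/[2^{D-2}\pi^{D/2}(D-2)]$. The mass is renormalized by $Z_r$, and all $Z$'s are minimal [13]. At D=3,

$$Z_u=1+4(N+8)u+16[(N+8)^2-5N-22]u^2,\qquad Z_\phi=1-4(N+2)u^2-8(N+2)(N+8)u^3 .$$

We write $n=N-1$, $l_2=\ln2$, $l_3=\ln3$, $\lambda=\mathrm{Li}_2(-1/3)$ and $\zeta_j=\zeta(j)$.

The stiffness is $\Upsilon=2\,\partial\Gamma/\partial k^2$, where Γ is the free energy of an order parameter of modulus $M_B$ twisted with wave vector **k** [1,14]. Only one two-derivative term of the effective action survives at constant modulus, and the same term governs transverse waves. Hence

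$$Z_T\equiv\Upsilon/M_B^2=\partial\chi_T^{-1}/\partial q^2\big|_{q=0}.$$

At D=3 we set $\mu=1/\xi_-$, with the pseudo-correlation length $\xi_-$ of [2]. The amplitude functions are

$$f_\phi=\xi_-M_B^2/Z_\phi,\qquad f_{\chi_T}=Z_\phi Z_T,\qquad f_\Upsilon=4\pi f_\phi f_{\chi_T}. \tag1$$

We work at zero field, with massless Goldstone lines in dimensional regularization. For O(N)-invariant quantities in D>2, the contributions of soft Goldstone modes vanish with the field [15], so this is the zero-field limit. Appendix D tests the prescription at three loops.

## III. Calculation of amplitude functions and ratios

### A. Three-dimensional expansions

Let $g=8u_B$, $m^2=gM_B^2$ and $x=g/(4\pi m)$. Appendices B and C give

$$Z_T=1+\frac x3+\Big(2-\frac N{12}-2l_3\Big)x^2+z_3x^3+O(x^4), \tag2$$

$$\begin{aligned}
z_3={}&-\frac{43}{15}-\frac{5363}{180}l_2+\frac{83}{8}l_3+\frac{2713}{1152}\pi^2+\frac{1321}{96}\lambda-\frac23l_3^2-\frac{16}3l_2l_3+\frac{117}8c_1-\frac94c_2\\
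&+n\Big(-\frac{179}{36}-\frac{131}{72}l_2+\frac{127}{192}\pi^2+\frac{11}{64}\lambda+\frac{11}{128}l_3^2-\frac{c_2}8\Big)+\frac{\pi^2}{384}n^2\\
={}&0.131298+0.223853\,n+0.025702\,n^2 .
\end{aligned}\tag3$$

Here $c_1=0.0217376333$ and $c_2=0.973771427$ are the tetrahedron constants of Eqs. (19) and (20) of [2]. From the same reference,

$$32\pi uf_\phi=1+\varphi_2u^2+\varphi_3u^3,\qquad \varphi_2=\tfrac{32}{27}(160-82N)+64nl_3,$$

where the closed form of $\varphi_3$ evaluates to $126.386N^2-600.821N-7648.621$. Equation (1) then implies

$$x=8u\,Z_u^{1/2}Z_\phi^{-3/2}(32\pi uf_\phi)^{-1/2}=8u\big[1+2(N+8)u+(6N^2+62N+220-\tfrac12\varphi_2)u^2\big].$$

Inserting this in (2) gives

$$f_{\chi_T}=1+\tfrac83u+\big(\tfrac{488}3-4N-128l_3\big)u^2+f^{(3)}_{\chi_T}u^3 .\tag4$$

The first three terms are those of [1]. The three-loop terms are

$$f^{(3)}_{\chi_T}=512z_3-\tfrac{40}3N^2+\tfrac{44192N+346720}{81}-\tfrac{256}3(7N+47)l_3=-159.902-22.364N-0.174N^2, \tag5$$

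$$f_\Upsilon^{(3)}=\tfrac18\big(\varphi_3+\tfrac83\varphi_2+f^{(3)}_{\chi_T}\big)=15.777N^2-86.856N-936.293 , \tag6$$

where $f_\Upsilon^{(3)}$ multiplies $u^2$ in $f_\Upsilon$.

### B. Amplitude functions in the strong-coupling limit

With $u=\bar u-4(N+8)\bar u^2+(16N^2+328N+1360)\bar u^3$, the bare series are

$$f_{\chi_T}=1+\tfrac83\bar u-(63.289+14.667N)\bar u^2+(2055.93+931.95N+74.493N^2)\bar u^3, \tag7$$

$$8uf_\Upsilon=1+\tfrac83\bar u+(56.029-41.541N)\bar u^2+(415.871N^2+1024.85N-12910.9)\bar u^3. \tag8$$

For a series $\sum f_i\bar u^i$, the three-loop prescription of [4] is to optimize

$$f_0+\bar f_1\hat u+\bar f_2\hat u^2+f_3\hat u^3,\qquad \bar f_1=\tfrac12\rho(\rho+1)f_1,\quad \bar f_2=(2\rho-1)f_2 .$$

Here $\rho=1+1/\omega$ equals 2.38683, 2.36910 and 2.35157 for N=2, 3, 4. With $d=\bar f_2^2-3\bar f_1f_3$, the extremum connected to the two-loop one and the turning point are, respectively,

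$$\hat u=\frac{\bar f_1}{\sqrt d-\bar f_2}\quad(d\ge0),\qquad \hat u=-\frac{\bar f_2}{3f_3}\quad(d<0).$$

We can now show that the pole is absent. In (8), $f_1>0$. Moreover $f_3<0$ for $0\le N<4.47$, and $f_2<0$ for $N>1.35$. Either inequality makes $\sqrt d-\bar f_2$ positive, and the two ranges overlap. The case $d<0$ requires $f_3>0$, and the two formulas agree at $d=0$. The limit of (8) is therefore finite and continuous for every $N\ge0$.

In the table, "direct" means resumming (8). "Product" means resumming $uf_\phi$ and $f_{\chi_T}$ separately and using (1). We re-evaluated $32\pi u^*f_\phi^*$ from [2] and found 1.0122, 1.0033 and 1.0001, slightly below the values tabulated in [4].

| N | 2 | 3 | 4 |
|---|---|---|---|
| $f^*_{\chi_T}$, 2 loops | 1.123 | 1.104 | 1.090 |
| $f^*_{\chi_T}$, 3 loops | 1.120 | 1.101 | 1.087 |
| $8u^*f^*_\Upsilon$, 2 loops, direct / product | 1.421 / 1.123 | 1.163 / 1.104 | 1.100 / 1.090 |
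| $8u^*f^*_\Upsilon$, 3 loops, direct / product | 1.109 / 1.134 | 1.082 / 1.105 | 1.064 / 1.087 |

For helium, the two evaluations differ by 27% at two loops and by 2% at three.

### C. Stiffness ratios from two- and three-loop expansions

At equal distance from $T_c$, the lengths satisfy $\xi_+/\xi_-=(b^+/b^-)^\nu$, where $b^+=2\nu P_+^*$ and $b^-=\frac32-b^+$ [4]. The field renormalization cancels in Υ. It grows as $\xi_-^\eta$ in $Z_T$ and as $\xi_+^\eta$ in $\xi_+^2/\chi_+$. Thus

$$R_\Upsilon\equiv\Upsilon\xi_+=\frac{f_\Upsilon^*}{4\pi}\Big(\frac{b^+}{b^-}\Big)^{\nu},\qquad R_Z\equiv\frac{Z_T\chi_+}{\xi_+^2}=\frac{f^*_{\chi_T}}{f^*_{\chi_+}}\Big(\frac{b^+}{b^-}\Big)^{-\nu\eta}. \tag9$$

The last factor is the one missing from the formula for $R_C$ in [4]. Restoring it resolves the disagreement noted there in favor of [2].

We take $u^*$, ν, η and $P_+^*$ from [4] at the same loop order, with its three-loop solution $f^*_{\chi_+}\approx0.975$.

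| N | 2 | 3 | 4 |
|---|---|---|---|
| $R_\Upsilon$, 2 loops, direct / product | 0.466 / 0.369 | 0.422 / 0.400 | 0.438 / 0.434 |
| $R_\Upsilon$, 3 loops, direct / product | 0.380 / 0.389 | 0.412 / 0.420 | 0.446 / 0.456 |
| $R_Z$, 3 loops | 1.138 | 1.119 | 1.104 |

For N=2, Monte Carlo gives $R_\Upsilon=0.411(2)$ and $R_B\equiv\chi_+/(\xi_+^3M_B^2)=2.83(1)$ [11], so $R_Z=R_\Upsilon R_B=1.163(7)$. Our $R_Z$ lies 2% below this. The ratio $R_\Upsilon$ is less accurate because it is very sensitive to $P_+^*$.

### D. The specific-heat ratio to order ε³

Put $v=4u$. We evaluate the renormalized free energy at $r=\mu^2$ above $T_c$ and at $-2r=\mu^2$ below, and write it as $F_\pm=-\frac12A_D\mu^{-\epsilon}r^2\psi_\pm$. Counting $v\sim\epsilon$, Appendix A gives, through second order,

$$\begin{aligned}
\psi_+={}&\tfrac N8\big(1+\tfrac\epsilon4+\tfrac{\epsilon^2}{16}\big)-\tfrac{103}{192}N(N+2)v^2,\\
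\psi_-={}&\tfrac1{2v}+\tfrac12\big(1+\tfrac\epsilon4+\tfrac{\epsilon^2}{16}\big)-(N+8-H)v-\big[N+8-\tfrac32(h_0+h_1)+\tfrac n2(\zeta_2-\zeta_3)\big]\epsilon v\\
&-\big[\tfrac{4N^2-435N-2022}{16}-n(n+6)\zeta_2+\tfrac12(81+16n-n^2)\zeta_3-\tfrac12\mathcal T\big]v^2 .
\end{aligned}\tag{10}$$

The abbreviations are $H=3h_0-n\zeta_2$ and $\mathcal T=27\tau_0+n(4\tau_\triangle+\tau_\square+2\pi^3/\sqrt3)$. With $\mathrm{Cl}=\mathrm{Cl}_2(\pi/3)$ and $U=\sum_{j>k>0}(-1)^{j+k}/(j^3k)$, the constants are

$$h_0=2\sqrt3\,\mathrm{Cl}=3.515861,\qquad h_1=-h_0l_3+\sqrt3\Big[\frac{\pi^3}6-3\int_0^{2\pi/3}\ln^2\big(2\sin\tfrac\theta2\big)d\theta\Big]=-6.056364,$$

$$\tau_0=-13\zeta_4-8U-4\mathrm{Cl}^2=-17.247620,\quad \tau_\triangle=-\tfrac{11}2\zeta_4-4\mathrm{Cl}^2=-10.073204,\quad \tau_\square=-\tfrac{13}2\zeta_4-8U=-6.092093 .$$

The additive renormalization makes $F$ obey $\mu\,dF/d\mu=-\frac12A_D\mu^{-\epsilon}r^2\mathcal B$. At the fixed point, $\mu^{-\epsilon}r^2$ scales as $\mu^{-\alpha/\nu}$. The invariant singular part of $F_\pm$ is therefore obtained by replacing $\psi_\pm$ with $\psi_\pm+\nu\mathcal B/\alpha$. It is proportional to $|r|^{2-\alpha}$, so the two normalization points produce a factor $2^\alpha$:

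$$\frac{A^+}{A^-}=2^\alpha\,\frac{\mathcal B+(\alpha/\nu)\psi_+}{\mathcal B+(\alpha/\nu)\psi_-}. \tag{11}$$

The published four-loop renormalization-group functions [13,16] give, at the fixed point,

$$\begin{aligned}
\epsilon&=(N+8)v-3(3N+14)v^2+\tfrac18\big[33N^2+922N+2960+96(5N+22)\zeta_3\big]v^3,\\
\mathcal B&=\tfrac N2+\tfrac3{16}N(N+2)v^2-\tfrac1{24}N(N+2)(N+8)(25-12\zeta_3)v^3,
\end{aligned}\tag{12}$$

$$\begin{aligned}
\frac\alpha\nu={}&(4-N)v-4(N+8)v^2+\big[\tfrac{-27N^2+358N+2072}8+12(5N+22)\zeta_3\big]v^3\\
&+\big[\tfrac{N^3+314N^2-8560N-33632}{12}+(3N^3-110N^2-1440N-4528)\zeta_3\\
&\qquad+12(5N+22)(N+5)\zeta_4-40(2N^2+55N+186)\zeta_5\big]v^4 .
\end{aligned}\tag{13}$$

We expand (11) to order $v^3$ and invert the first series in (12). The result is

$$\frac{A^+}{A^-}=2^\alpha\frac N4\big[1+\epsilon+a_2\epsilon^2+a_3\epsilon^3+O(\epsilon^4)\big], \tag{14}$$

$$(N+8)^2a_2=\tfrac12(3N^2+26N+100)-3(5N+22)\zeta_3-\tfrac12(4-N)H,$$

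$$\begin{aligned}
(N+8)^3a_3={}&6(3N+14)(N+8)a_2+\tfrac1{16}(33N^3+88N^2-1224N-4000)\\
&-\tfrac12(N^3+25N^2+149N+68)\zeta_3-3(5N+22)(N+5)\zeta_4+10(2N^2+55N+186)\zeta_5\\
&+\tfrac18(9N^2+40N-112)H-\tfrac14(4-N)\big[3(N+8)(h_0+h_1)+n(N+2)\zeta_2+\mathcal T\big].
\end{aligned}$$

The coefficient $a_2$ is Bervillier's [7]. The table gives $A^+/A^-$ from Padé approximants of the bracket at ε=1, with the values of α used in [4].

| N | $a_2$ | $a_3$ | [1/1] | [2/1] | [1/2] | D=3 [16] |
|---|---|---|---|---|---|---|
| 1 | −0.60109 | 1.77584 | 0.438 | 0.498 | 0.587 | 0.540 |
| 2 | −0.42300 | 1.54535 | 0.845 | 0.948 | 1.180 | 1.056 |
| 3 | −0.28560 | 1.36411 | 1.225 | 1.344 | 1.760 | 1.51 |

The second-order approximant is about 20% too low. The two third-order approximants enclose the fixed-dimension value in each case.

## IV. Conclusion

The specific-heat ratio is now known through order ε³, and the three-dimensional stiffness through three loops, in closed form for all N. The third loop removes the pole of the variational stiffness and most of its ambiguity for helium. The reduction in Appendix B can also be carried out near four dimensions, where it would give the stiffness ratios to the same order as (14).

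## Appendix A: Free energy to three loops

Write $\phi_B=(M_B+\sigma,\pi,\pi_\perp)$, where $\pi_\perp$ has N−2 components, and let $\chi=(\sigma,\pi,\pi_\perp)$. We use units $m=1$ and put $s=p^2$. The propagators are $L=1/(s+1)$ and $T=1/s$, and the interaction is

$$\tfrac12\delta\,\chi^2+\tfrac12\sqrt g\,\sigma\chi^2+\tfrac18g(\chi^2)^2,\qquad \delta=r_0+\tfrac12m^2 .$$

Loop integrals are normalized by $\int L=-1$. Each loop then carries $x=gA_Dm^{-\epsilon}/\epsilon$.

The bubbles are $B_0=T*T$, $B_1=T*L$ and $B_2=L*L$. Define

$$S_1=\int LB_0,\quad S_3=\int LB_2,\quad K_2=\int B_1^2=\int B_0B_2,\quad K_4=\int B_2^2,\quad C_{ab}=\int LB_aB_b,$$

and $\Sigma=\frac12(3S_3+nS_1)$. Tetrahedra are labeled by their massless lines:

- $V_0$ has none, $V_1$ has one, and $V_2$ has two adjacent ones.
- $V_3$ has an open chain of three, $V_\triangle$ a triangle, and $V_\square$ a square.
- $V_4$ has a triangle and one more line, and $V_5$ has five.

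The condition $\langle\sigma\rangle=0$ reads $\delta=-\frac g2\langle3\sigma^2+n\pi^2\rangle-\frac{\sqrt g}2\langle\sigma\chi^2\rangle$. It gives $\delta=\frac32x+\delta_2x^2$. The one-loop self-energies, including δ, are $\Pi_L=-\frac12(9B_2+nB_0)$ and $\Pi_T=1-B_1$.

The one-particle irreducible diagrams sum to $g\Gamma=\frac12(\delta^2-r_0^2)+\sum_l x^l\Gamma_l$, with $\Gamma_1=-1/D$, $\Gamma_2=-\frac38-\frac12\Sigma$ and

$$\begin{aligned}
\Gamma_3={}&-\tfrac12\delta_2-\tfrac1{16}(3K_4+2nK_2)&&\text{(a)}\\
&+\tfrac18\Big[27C_{22}+6nC_{02}+n(n+2)C_{00}+4n\!\int TB_1^2\Big]&&\text{(b)}\\
&-\tfrac14\int(L^2\Pi_L^2+nT^2\Pi_T^2)&&\text{(c)}\\
&-\tfrac18(27V_0+4nV_\triangle+nV_\square).&&\text{(d)}
\end{aligned}$$

Eliminate $m$ through $m^2=m_0^2+2\delta$, with $m_0^2=-2r_0$. Put $y=gA_Dm_0^{-\epsilon}/\epsilon$ and $e=\epsilon/2$. Then

$$gF_-=m_0^4\big(-\tfrac18+F_1y+F_2y^2+F_3y^3\big),$$

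$$F_1=-\tfrac1D,\qquad F_2=-\tfrac34-\tfrac12\Sigma,\qquad F_3=\Gamma_3+\tfrac12\delta_2-(D-2)\big(\tfrac98+\tfrac32\Sigma\big).$$

Above $T_c$, with $m_0^2=r_0$ in $y$,

$$gF_+=r_0^2\Big\{-\tfrac NDy+\tfrac18N(N+2)y^2-\tfrac1{16}N(N+2)\big[(N+2)(1-e)+K_4\big]y^3\Big\}.$$

The bubbles obey

$$s(s+4)\,\partial_sB_2=-(es+2)B_2+2-2e,\qquad s(s+1)\,\partial_sB_1=-(es+1-e)B_1+1-e,$$

and $B_0\propto s^{-e}$. Combining these with $\int(D/2+s\partial_s)f=0$ gives

$$\begin{aligned}
3\int L^2B_2^2&=(1+e)C_{22}-(2-3e)K_4-4(1-e)S_3,\\
3\int L^2B_0B_2&=(5e-1)C_{02}-(2-3e)K_2-2(1-e)S_1,\\
\int L^2B_0^2&=(3e-1)C_{00},\qquad \int T^2B_1=(1-2e)S_1,\\
\int TB_1^2&=2S_1+\frac{2-3e}{1-e}K_2,\\
(2-e)\int T^2B_1^2&=(1-3e)\int TB_1^2+2(1-e)(1-2e)S_1 .
\end{aligned}$$

The remaining integrals are known [9]. In our normalization, through order $e^3$,

$$\begin{aligned}
S_1&=-\tfrac12\big[1+e+(2+2\zeta_2)e^2+(4+2\zeta_2-2\zeta_3)e^3\big],\\
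S_3&=-\tfrac32-\tfrac32e+(h_0-3)e^2+(h_0+h_1-6)e^3,\\
K_2&=\tfrac13+\tfrac16e-\tfrac5{12}e^2+\big(\tfrac83\zeta_3-\tfrac{79}{24}\big)e^3,\qquad K_4=2+\tfrac53e+\tfrac12e^2-\tfrac{103}{12}e^3,\\
C_{00}&=-\tfrac13\big[1+2e+(5+6\zeta_2)e^2+(12+12\zeta_2-4\zeta_3)e^3\big],\\
C_{02}&=-\tfrac23-\tfrac53e+(h_0-\zeta_2-5)e^2+\big(2h_0+h_1-\tfrac{2\sqrt3}{27}\pi^3-2\zeta_2-\tfrac13\zeta_3-\tfrac{44}3\big)e^3,\\
C_{22}&=-1-\tfrac83e+\big(2h_0-\tfrac{25}3\big)e^2+\big(4h_0+2h_1+6\zeta_3-\tfrac{76}3\big)e^3,\\
V_j&=2\zeta_3e^2+\tau_je^3\qquad(j=0,\triangle,\square).
\end{aligned}$$

The coefficient of $e^3$ in $F_3$ is then

$$\begin{aligned}
&\tfrac98(n+5)h_1+\tfrac38(n+9)h_0-\tfrac{4181+907n+28n^2}{64}\\
&\qquad-\tfrac38n(n+7)\zeta_2+\tfrac18(81+31n+2n^2)\zeta_3-\tfrac18\mathcal T .
\end{aligned}$$

To renormalize, we insert

$$\ln Z_r=\frac{(N+2)v}{2e}+\frac{(N+2)(N+8-5e)v^2}{8e^2},\qquad \frac{\bar u}u=1+\frac{(N+8)v}{2e}.$$

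The tree term contributes $1/(2v)$ to $\psi_-$, plus pure poles. The loop terms contribute $-(4/v)\sum_l\Phi_l(v/e)^l$, with

$$\Phi_1=F_1,\qquad \Phi_2=F_2-\tfrac14(N+2),$$

$$\Phi_3=F_3+\big[\tfrac12(N+8)+(1-e)(N+2)\big]F_2-\tfrac1{16}(N+2)\big[N+8-5e+(2-e)(N+2)\big].$$

Minimal subtraction removes the poles and leaves $\psi_-$ of Eq. (10). The same steps applied to $F_+$ give $\psi_+$.

## Appendix B: Twisted free energy

In the co-rotating frame the twist adds $\frac12k^2(\phi_1^2+\phi_2^2)+\mathbf k\cdot(\phi_1\nabla\phi_2-\phi_2\nabla\phi_1)$ to the energy density [1], so only the propagator changes. Let $\Delta=T-L=TL$ and $\kappa=4/D$. To order $k^2$, with the diagonal elements averaged over directions,

$$G_{\sigma\sigma}=L+k^2L',\qquad G_{\pi\pi}=T+k^2T',\qquad G_{\sigma\pi}=-G_{\pi\sigma}=-2i\,\mathbf k\cdot\mathbf p\,\Delta,$$

$$L'=\kappa_LL^2,\qquad T'=\kappa\Delta-\kappa_TT^2,\qquad \kappa_L=\kappa-1,\quad \kappa_T=1 .$$

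A prime denotes the coefficient of $k^2$. The coefficients of (2) are

$$z_l=2\Gamma_l'=2(\kappa_LX_l+\kappa_TY_l+\kappa J_l),$$

which defines $X_l$, $Y_l$ and $J_l$. Here $-2X_l$ and $2Y_l$ are the $l$-loop terms of $\langle\sigma^2\rangle$ and $\langle\pi^2\rangle$.

We now take D=3 and mark position-space propagators by a tilde. They are $\tilde L=e^{-r}/r$ and $\tilde T=1/r$, the transforms of $L^2$ and $T^2$ are $e^{-r}/2$ and $-r/2$, and the measure is $\int_r=\int r^2dr$. The equation of state gives

$$\delta_2=-\tfrac18(9+n)+\tfrac12(n+3)S_1-\tfrac32l_3 .$$

**One and two loops.** The determinant gives $z_1=\kappa-1$. At two loops,

$$\Gamma_2'=\tfrac12\int T'-\tfrac18\int_r\big[(18\tilde L^2+2n\tilde T^2)\tilde L'+4\tilde L\tilde T\tilde T'+\kappa(\nabla\tilde\Delta)^2(12\tilde L-4\tilde T)\big].$$

The five $r$-integrals are, in order, $\frac1{18}$, $\frac16$, $\kappa l_2+\frac12$, $\frac12(l_3-1)$ and $l_2-\frac12$. They give the $x^2$ term of (2).

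**Class (a).** The four-line diagram is $-\frac1{16}\int_r[(\mathrm{tr}\,GG^{\rm T})^2+2\,\mathrm{tr}(GG^{\rm T})^2]$. Together with the $\delta_2$ insertion, which cancels its divergence, it gives

$$\begin{aligned}
\Gamma_a'=\tfrac12\delta_2\int(L'+T')-\tfrac14\int_r\Big[&(3\tilde L^3+n\tilde L\tilde T^2)\tilde L'+\big(\tilde L^2\tilde T+(n+2)\tilde T^3\big)\tilde T'\\
&+\kappa(\nabla\tilde\Delta)^2\big(2\tilde L^2+(n+1)\tilde T^2+\tilde\Delta^2\big)\Big].
\end{aligned}$$

**Class (b).** This diagram is $\frac18\int G_{ab}\,(\mathrm{tr}W_a\,\mathrm{tr}W_b+2\,\mathrm{tr}W_aW_b)$, with $W_a$ and $W_b$ at opposite momenta. The symmetric matrix $W_a$ is the transform of $\langle\partial_a(\frac12\sigma\chi^2)(x)\,\chi_b(0)\chi_c(0)\rangle$. With $E=\tilde G_{\sigma\pi}$, its elements in position space are

$$\begin{aligned}
&W_{\sigma,\sigma\sigma}=3\tilde G_{\sigma\sigma}^2+E^2,\quad W_{\sigma,\pi\pi}=\tilde G_{\pi\pi}^2+3E^2,\quad W_{\sigma,\perp\perp}=\tilde T^2,\quad W_{\sigma,\sigma\pi}=(3\tilde L-\tilde T)E,\\
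&W_{\pi,\sigma\sigma}=-2\tilde LE,\quad W_{\pi,\pi\pi}=2\tilde TE,\quad W_{\pi,\sigma\pi}=\tilde G_{\sigma\sigma}\tilde G_{\pi\pi}-E^2,\\
&W_{\perp,\sigma\perp}=\tilde G_{\sigma\sigma}\tilde T,\quad W_{\perp,\pi\perp}=\tilde TE .
\end{aligned}$$

Put $d_0=B_0-B_1$, $d_1=B_1-B_2$ and $R=T\Pi_T$. Cancelling scalar products against propagators, we find that $\tilde LE$, $\tilde TE$ and $E^2$ transform into $-2i\mathbf k\cdot\mathbf p\,w_L$, $-2i\mathbf k\cdot\mathbf p\,w_T$ and $\kappa k^2Q$, where

$$w_L=\tfrac12(d_1-R),\qquad w_T=\tfrac12(d_0-R),\qquad Q=d_1-\tfrac s2(d_0-d_1).$$

The $k^2$ coefficients of $W_{\sigma,\sigma\sigma}$, $W_{\sigma,\pi\pi}$ and $W_{\pi,\sigma\pi}$ are

$$\theta_1=\frac{3\kappa_L}{s+4}+\kappa Q,\qquad \theta_2=\kappa(2d_0+3Q)+\kappa_T\hat\delta,\qquad \theta_3=\tfrac12\kappa_LL+\kappa_TL^2+\kappa(d_1-Q).$$

Here $\hat\delta$ is the transform of a constant. For regular $f$ one has $\int\hat\delta f=f(0)$, while $\int\hat\delta B_0f$ is scaleless and vanishes. With $P=w_T-3w_L$,

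$$\begin{aligned}
8\Gamma_b'=\int\Big\{&L'\big[27B_2^2+6nB_0B_2+n(n+2)B_0^2\big]+4T'B_1^2+8TB_1\theta_3+4(n-1)\kappa_L\Delta B_1\\
&+L\big[(18B_2+2nB_0)\theta_1+(6B_2+(2n+4)B_0)\theta_2+4\kappa sP^2\big]\\
&+4\kappa\big[(w_T-w_L)^2+2w_L^2+(n+1)w_T^2\big]\\
&+4\kappa L\big[(9B_2+6B_1+nB_0)w_L-(3B_2+2B_1+(n+2)B_0)w_T\big]\Big\}.
\end{aligned}$$

**Class (c).** This is $-\frac14\mathrm{Tr}(G\Pi)^2$. The twisted self-energy has $\Pi_{\sigma\pi}=-\Pi_{\pi\sigma}=-2i\mathbf k\cdot\mathbf p\,P$ and

$$\Pi_L'=\tfrac34\kappa_L+\tfrac12(\kappa-3\theta_1-\theta_2),\quad \Pi_\pi'=\tfrac14\kappa_L+\tfrac32\kappa-\theta_3,\quad \Pi_\perp'=\tfrac14\kappa_L(1-2L)+\tfrac12\kappa .$$

Hence

$$\begin{aligned}
-2\Gamma_c'=\int\Big\{&LL'\Pi_L^2+L^2\Pi_L(\Pi_L'+\kappa P)+R(T'\Pi_T+T\Pi_\pi'+\kappa LP)\\
&+\kappa L(P+R)(P+L\Pi_L)+(n-1)RT\Pi_\perp'\Big\}.
\end{aligned}$$

Collecting the terms proportional to κ, and using $\int B_0B_2=\int B_1^2$,

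$$\begin{aligned}
8J_{b+c}=\int\Big\{&-3(n+1)d_0^2-4d_0d_1-6d_1^2+4\Delta B_1^2\\
&+R\big[(4-2n)d_0-18d_1+(n+7)R-(2n+4)T\big]\\
&+L\big[(8+9n)B_0^2+(8-6n)B_0B_1-16B_1^2+(33-3n)B_0B_2-6B_1B_2-27B_2^2\big]\\
&-LR(8B_0-40B_1+48B_2+20R)\\
&+L^2(9B_2+nB_0)(1+6R-3B_0-6B_1+9B_2)\Big\}.
\end{aligned}$$

**Class (d).** The tetrahedron has prefactor −1/24. A σσσ vertex has weight 3 and a σππ vertex has weight 1.

Two mixed lines must be the first and last lines of an open π path. They supply $\kappa k^2\,\mathbf p\cdot\mathbf p'\Delta\Delta'$, with both momenta oriented along the path. Let $\mathbf p_{ij}$ flow from vertex $i$ to vertex $j$. We use

$$2\mathbf p_{12}\cdot\mathbf p_{13}=p_{14}^2-p_{12}^2-p_{13}^2,\qquad 2\mathbf p_{13}\cdot\mathbf p_{24}=p_{14}^2+p_{23}^2-p_{12}^2-p_{34}^2,$$

together with $s\Delta=L$, $sT=1$ and $sL=1-L$. Each type of path occurs 12 times, or 24 times in the starred rows, where the weight includes the extra factor 2. Put $\Omega=V_5-\int Td_0^2$.

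| Path | Weight | Twice the integral |
|---|---|---|
| 2-1-3 | 27 | $V_2-V_0-\int Ld_1^2$ |
| 2-1-3, with Goldstone loop 234 | $n$ | $\Omega-V_\triangle$ |
| 3-1-2-3 | 9 | $V_\triangle-V_1-\int Td_1^2$ |
| 3-1-2-4 | 9 | $V_3-2V_2+V_1+\int[(L+T)d_1^2-2Ld_0d_1]$ |
| 4-1-2-3-4 | 3 | $V_\square-V_2-\int Ld_0^2$ |
| 3-1-2-3-4 * | 6 | $2V_2-V_3-V_\triangle+\int Ld_0d_1$ |
| 3-1-2-3-4-2 | 1 | $2V_4-V_3-\Omega+\int(Ld_0^2-2Td_0d_1)$ |
| 3-1-2-3-4-1 * | 2 | $2V_3-V_\square-V_4+\int Td_0d_1$ |

The weighted sum enters $J_d$ with the factor −1/4, and $V_1$ and $V_4$ cancel. The replacement $T\to\Delta$ on a closed π loop adds $-\frac32(V_\triangle-V_2)-\frac12(V_\square-V_3)$. Thus

$$J_d=\tfrac14\big[27V_0-12V_2-4V_3-(9-n)V_\triangle-3V_\square-(n-1)\Omega\big]+\tfrac12\int L(d_0+3d_1)^2 .$$

Since the tetrahedra scale as $m^{-3}$, $X_d$ is 3/2 times line (d) of $\Gamma_3$. Finally $Y_d=\frac32\dot V_\triangle+\frac12\dot V_\square$, where the dot squares one massless line.

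**Sum.** With the integrals of Appendix C,

$$\begin{aligned}
X_a&=-\tfrac{9+n}{32}+\tfrac{6+n}8l_2-\tfrac38l_3,\\
X_b&=\tfrac{27}{16}C_{22}+\tfrac38nC_{02}+\tfrac{n(n+2)}{64}\pi^2+\tfrac n2l_2,\\
X_c&=\tfrac9{32}+\tfrac{81}{16}(2l_2-l_3)-\tfrac{243}{64}C_{22}+n\big(\tfrac{13}{16}l_2-\tfrac3{32}-\tfrac{27}{32}C_{02}\big)-\tfrac{3\pi^2}{256}n^2,\\
X_d&=-\tfrac3{16}(27c_1+4nV_\triangle+nc_2),\\
Y_a&=-\tfrac1{16},\qquad Y_b=\tfrac7{24}+\tfrac43l_2,\qquad Y_c=-\tfrac{103}{80}+\tfrac65l_2,\qquad Y_d=\tfrac58-l_2-\tfrac34V_\triangle-\tfrac18c_2,\\
J_a&=-\tfrac{95}{48}+\tfrac32l_2-\tfrac34l_3+n\big(\tfrac16l_2-\tfrac{23}{48}\big),\\
J_{b+c}&=\tfrac{35}{48}-\tfrac{385}{24}l_2+6l_3+\tfrac{\pi^2}4+\tfrac{39}{16}C_{02}+\tfrac{27}{16}C_{22}+n\big(\tfrac{15}{64}\pi^2+\tfrac3{16}C_{02}-\tfrac{41}{48}-\tfrac{41}{24}l_2\big).
\end{aligned}$$

The totals are

$$X_3=0.371200+0.411583n+0.038553n^2,\qquad Y_3=0.342148,\qquad J_3=-0.300174-0.018951n .$$

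Each is finite, so κ may be set to 4/3. Then $z_3=\frac23X_3+2Y_3+\frac83J_3$, which is Eq. (3).

## Appendix C: Integrals in three dimensions

The measure is $(2/\pi)\int p^2dp$, and $B_a=\arctan(p/a)/p$. The divergent constant $S_1$ cancels in every class. Elementary integrations give

$$\int B_aB_b=(a+b)[\ln(a+b)-1-S_1],\qquad \int LB_a=S_1-\ln(a+1),\qquad \int L^2B_a=\frac1{2(a+1)},$$

$$\int RB_a=S_1-\frac{a+1}a\ln(a+1),\qquad \int LRB_a=C_{1a}-\frac{\ln(a+1)}a,\qquad \int TB_1^2=2l_2,$$

$$\int T^2B_1^2=-\tfrac13-\tfrac23l_2,\qquad \int RT=\tfrac12,\qquad \int R^2=\tfrac23(1-l_2),\qquad \int TR^2=\tfrac15(2l_2-1).$$

Class (a) also needs $\int_0^\infty(\partial_r\tilde\Delta)^2e^{-ar}dr$. For $a=0,1,2$ it equals $\frac23(1-l_2)$, $\frac56+\frac43l_2-\frac32l_3$ and $1-\frac43l_2$.

Define

$$\varphi(a,b,c)=\frac1{a^2-c^2}\ln\frac{a+b}{c+b}.$$

Then $\partial_aC_{ab}=-\varphi(a,b,1)$. Starting from $C_{00}=\pi^2/4$, $C_{01}=\pi^2/8$ and $C_{11}=\pi^2/12$, this gives

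$$C_{02}=\tfrac{\pi^2}{12}+\tfrac\lambda4+\tfrac{l_3^2}8,\qquad C_{22}=\tfrac{\pi^2}{12}+\lambda,\qquad C_{12}=C_{02}-\tfrac12C_{22}.$$

Homogeneity in the masses gives

$$\int L^2B_aB_b=\tfrac12\big[C_{ab}-a\varphi(a,b,1)-b\varphi(b,a,1)\big].$$

The other one-dimensional integrals follow by partial fractions or by a further mass derivative.

For the tetrahedra we use the triangle rule of [3]. Number the lines so that the triangles are (123), (156), (246) and (345). Let $V^{(i)}$ have line $i$ squared, and let $E_i^j$ also have line $j$ contracted. For the triangle (123),

$$2m_1^2V^{(1)}+(m_1^2+m_2^2-m_6^2)V^{(2)}+(m_1^2+m_3^2-m_5^2)V^{(3)}=V+E_2^1-E_2^6+E_3^1-E_3^5 .$$

If $m_i\neq0$, then $E_i^j=\varphi(a,b,c)/(2m_i)$. Here $a$ is the mass sum of the bubble containing line $i$, $b$ is that of the other bubble, and $c$ is the mass of the single line.

Take $m_1=m_2=0$, $m_3=m_5=1$ and $m_6=c$. The rule for (156) becomes a formula for $\partial_c(c^2V)$, and $c^2V$ vanishes at $c=0$. At $c=1$, therefore,

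$$V=\int_0^1dc\,\big[\varphi(m_4+c,1,1)+c\,\varphi(1+m_4,0,c)-(1+c)\,\varphi(1+c,1,m_4)\big].$$

The values $m_4=1$ and $m_4=0$ give

$$V_2=l_2l_3-\tfrac\lambda4-\tfrac58l_3^2=0.084415,\qquad V_3=\tfrac{\pi^2}{12}+\tfrac\lambda2+\tfrac{l_3^2}4-l_2l_3=0.208188 .$$

For $m_1=m_2=m_3=0$, the rules for (156) and (345), with homogeneity, give

$$V_\triangle=2\int_0^1[\varphi(2,0,c)-\varphi(1+c,0,1)]\,dc=3C_{02}-\tfrac{\pi^2}4 .$$

From [2,3] we take $V_0=c_1$ and $V_\square=c_2$. The rule for (123) yields

$$\dot V_\triangle=\tfrac12-l_2-\tfrac12V_\triangle,\qquad \dot V_\square=l_2-\tfrac14-\tfrac14c_2 .$$

The massless triangle equals $\pi/(2p_1p_2p_3)$. Hence

$$\Omega=\frac1\pi\int\frac{L(p_3)-L(p_1)L(p_2)}{p_1^2p_2^2}\,dp_1dp_2dp_3=2\int_0^1\frac{z\,dz}{1+z}=2-2l_2 .$$

The first integral runs over the sides of a triangle. The second results from integrating over $p_3$ and the overall scale at fixed $z=p_2/p_1<1$.

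## Appendix D: Checks

**Known three-loop results.** At D=3, $F_3$ reproduces the free energy in Eq. (32) of [2]. Combining it with

$$2\,\partial F/\partial r_0=M_B^2\Big[1+2\sum_lx^l(nY_l-X_l)\Big]$$

reproduces every term of the order parameter in Eq. (22) of [2]. This tests $X_3$, $Y_3$ and the use of massless Goldstone lines.

**Poles in ε.** The poles left by Appendix A are the same above and below $T_c$. They contain none of $h_0$, $h_1$ and $\zeta_2$, and they reproduce the $v^2$ term of $\mathcal B$.

**Large N.** Summing bubble chains, as in [17], shows that the bracket in (14) must tend to

$$\Gamma(1+e)\Gamma(1-e)\,\frac{\sin\pi e'}{\pi e'}\Big[\frac{1-e}{1-2e}\,\frac{\Gamma(1-e)^2}{\Gamma(1-2e)}\Big]^{2+e'},\qquad e'=\frac e{1-e}.$$

Its $\epsilon^3$ coefficient is $\frac{33}{16}-\frac78\zeta_2-\frac12\zeta_3$, which is the limit of $a_3$. The same chains give the $n^2$ term of (3).

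**One dimension.** The unintegrated formulas for $J$ hold in any dimension. For D=1 and N=2 the model is a planar quantum oscillator, with $\Upsilon^{-1}=\langle|\phi|^{-2}\rangle$. At $m_0=1$, Schrödinger perturbation theory gives

$$g\Upsilon=1-3g-\tfrac{13}2g^2-\tfrac{627}{16}g^3,\qquad g\langle\phi^2\rangle=1-g-\tfrac32g^2-\tfrac{105}{16}g^3 .$$

These series require $X_3+J_3=\frac{301}{16}$.

On the diagram side, the one-dimensional tetrahedra are

$$V_0=-\tfrac1{12},\quad V_2=-\tfrac{821}{864},\quad V_3=\tfrac{3215}{288},\quad V_\triangle=\tfrac{21}4,\quad V_\square=-\tfrac52 .$$

The diagrams give $X_3=\frac{175}{16}$, $J_a=\frac{79}{48}$, $J_{b+c}=\frac{419}{72}$ and $J_d=\frac{59}{144}$. Their sum is $\frac{301}{16}$.
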